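\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\maF{\mathcal F}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\OO{\operatorname{O}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Free actions of linear groups on highly connected closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all $n$ and $k$, the group $\GL_n(\R)$ acts smoothly and freely on a closed $k$-connected manifold, whose dimension is linear in $k$. The same then holds for every linear Lie group and for discrete groups such as $\SL_n(\Z)$. In particular, a free action of a non-compact simple Lie group on a closed manifold does not force the fundamental group to be non-trivial. The proof contracts a triangular action to the trivial one by an anisotropic rescaling, places the result inside an action of $\GL_n(\R)$ on a Euclidean space, and ends with a smooth version of Milnor's join. We deduce that every symmetric space of non-compact type is isometric to all the leaves of a smooth foliation of a closed $k$-connected manifold, and that the tangential characteristic classes of foliations by a given symmetric space satisfy no relations beyond those imposed by the structure group.
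\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact Lie group acts freely on closed manifolds of arbitrarily high connectivity, namely Stiefel manifolds, and this is one of the starting points of the theory of characteristic classes \cite{Steenrod}. For a non-compact group the corresponding spaces of frames are not compact, and the Zimmer program gives reasons to expect that they have no compact substitute. Gromov proved that if a non-compact simple Lie group $H$ acts analytically and non-trivially on a closed manifold $M$, preserving a volume form and a rigid analytic geometric structure, then $\pi_1M$ has a linear representation whose Zariski closure contains a group locally isomorphic to $H$ \cite{Gromov}. Whether an invariant volume alone forces a large fundamental group in higher rank is the subject of \cite[Conjecture 1.4]{Fisher}. The parallel theory of foliations whose leaves are locally symmetric is developed in \cite{Zimmer, CQ}.

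The general results of this kind use an invariant measure. Without one, $H$ can certainly act on closed simply connected manifolds. Examples come from flag manifolds, from actions on spheres \cite{Uchida, FM}, and from flows by parabolic induction \cite{Stuck}. In these examples the stabilizers have positive dimension. The familiar locally free actions, on the other hand, are built from lattices, and the lattice survives in the fundamental group. See \cite{Fisher} for a survey and \cite{Arosemena} for the recent classification, in higher rank, of the locally free actions with orbits of codimension one. One is thus led to the following question.

\medskip

{\em Can a non-compact simple Lie group act smoothly and locally freely on a closed simply connected manifold? More generally, does local freeness by itself force any homotopy group in a fixed range of degrees to be non-zero?}

\medskip

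We have found no such simply connected example in the literature. In this paper we answer both parts of the question, for free actions and for all linear groups at once.

\medskip

{\bf Theorem \ref{Main}.} {\em For all $n\geq 1$ and $k\geq 1$, the group $\GL_n(\R)$ acts smoothly and freely on a closed $k$-connected manifold $E$. One can take for $E$ a hypersurface in a Euclidean space of dimension $(k+2)(3n^2+9n+8)$, on which $\OO(n)$ acts linearly.}

\medskip

For $n\geq 2$ the dimension of any such manifold is at least $2k+2$, so linear growth in $k$ cannot be avoided. Restricting the action, we get the same conclusion for every linear Lie group, and for every subgroup of $\GL_n(\C)$, discrete or not. Since the action is free, its orbits give foliations with contractible leaves, and we obtain

\medskip

{\bf Theorem \ref{Foliations}.} {\em Let $X=H/K_H$ be a symmetric space of non-compact type, with $H$ the identity component of its isometry group, and let $k\geq 1$.
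\begin{enumerate}
\item There is a closed $k$-connected manifold with a smooth foliation all of whose leaves are isometric to $X$.
\item There is a closed manifold $M$ with a smooth foliation $\maF$ all of whose leaves are isometric to $X$, such that $T\maF$ is associated with a principal $K_H$-bundle whose characteristic map $H^i(BK_H;\Z)\to H^i(M;\Z)$ is an isomorphism for $i\leq k$.
\end{enumerate}}

\medskip

When $X$ is real hyperbolic space and $\maF$ has a single compact leaf, the rational Pontryagin classes of $T\maF$ vanish. Item (2) shows that no such relation holds for general foliations by hyperbolic spaces.

The proof has three steps. The triangular group acts freely on a closed manifold, and this action can be deformed to the trivial one. It therefore fits in a compactly supported action on a Euclidean space. We then transfer it to the full linear group, one step of a flag at a time. The outcome is an action of $\GL_n(\R)$ on a Euclidean space which is free on the set where some invariant bump function is positive. Finally, we cut out an invariant hypersurface in a product of copies of this space, whose connectivity is that of a join.

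Several of the ingredients are classical. Deforming the identity of a solvable group to the trivial endomorphism, in order to build actions, is a method used by Hirsch \cite{Hirsch}. Changing the radial part of a linear or projective action by means of a flow on an interval goes back to Uchida \cite{Uchida} and Stuck \cite{Stuck}, see also Fisher and Melnick \cite{FM}. The use of joins to raise connectivity is Milnor's \cite{Milnor}. What we add is the way they are combined, in particular Proposition \ref{Graft} and its iteration along the flag.

Our actions are $C^\infty$ but not analytic, and a non-compact simple subgroup preserves no probability measure on $E$ (Proposition \ref{NoMeasure}). So the results do not bear on the volume preserving problem of \cite{Fisher}. Nor do we obtain free actions of non-linear Lie groups.

\section{Notations and preliminaries}

All manifolds, maps and actions are $C^\infty$. A \emph{path of actions} of a Lie group $P$ on a manifold $F$ is a smooth map $[0,1]\times P\times F\to F$ which is an action $\rho_t$ for each $t$. A path can be reparametrized so that it is stationary for $t\leq 1/4$ and for $t\geq 1/2$. In particular paths can be concatenated. The same conventions apply to paths of homomorphisms.

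We fix two smooth functions $\mu,\nu:\R\to[0,1]$. The function $\mu$ equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. The function $\nu$ has support in $(-1,1)$ and $\nu(0)=1$. The unit sphere of a Euclidean space $V$ is denoted $S(V)$.

\subsection{Stabilizers of flags}

Set $G=\GL_n(\R)$ and $K=\OO(n)$. For $0\leq j\leq n$, let $P_j\subset G$ be the group of block matrices
$$
p=\begin{pmatrix} b & * \\ 0 & \delta(p)\end{pmatrix},
$$
where $b$ is an upper triangular $j\times j$ matrix with positive diagonal and $\delta(p)\in\GL_{n-j}(\R)$. So $P_0=G$, and $B:=P_n$ is the group of upper triangular matrices with positive diagonal. By the Gram--Schmidt process,
$$
G=KP_j\quad\text{and}\quad L_j:=K\cap P_j=\{\diag(I_j,\ell):\ \ell\in \OO(n-j)\}.
$$
For $j<n$, the group $P_j$ acts transitively through $\delta$ on the rays of $\R^{n-j}$, and the stabilizer of the first coordinate ray is $P_{j+1}$. Hence
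\begin{equation}\label{rays}
P_j/P_{j+1}\simeq S(\R^{n-j}).
\end{equation}

\begin{lemma}\label{Contract}
There is a path of homomorphisms $\psi_t:P_j\to P_j$, each equal to the identity on $L_j$, such that $\psi_0$ is the identity and $\psi_1(p)=\diag(I_j,\delta(p))$. In particular, $\psi_1$ is trivial when $j=n$.
\end{lemma}

\begin{proof}
Set $w_a=\max(j+1-a,0)$ for $1\leq a\leq n$. For $s>0$, conjugation by $\diag(s^{w_1},\dots,s^{w_n})$ multiplies the $(a,a')$ entry of $p$ by $s^{w_a-w_{a'}}$. This entry vanishes unless $w_a\geq w_{a'}$. So these homomorphisms extend smoothly to $s=0$, where they give $p\mapsto\diag(b_{11},\dots,b_{jj},\delta(p))$. Let $s$ run from $1$ to $0$, and continue with the homomorphisms $p\mapsto\diag(b_{11}^s,\dots,b_{jj}^s,\delta(p))$, with $s$ again running from $1$ to $0$. All of them fix $L_j$ pointwise.
\end{proof}

\subsection{Modified linear actions}

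Let $V$ be a Euclidean space. For $g\in \GL(V)$ and $v\in S(V)$, set
$$
g*v=gv/|gv|\quad\text{and}\quad c(g,v)=\log|gv|.
$$
Then $c(gg',v)=c(g,g'*v)+c(g',v)$. So if $\phi$ is the flow of a complete vector field on an open interval $I$, the formula
\begin{equation}\label{skew}
g(v,u)=\bigl(g*v,\ \phi_{c(g,v)}(u)\bigr)
\end{equation}
defines an action of $\GL(V)$ on $S(V)\times I$. The coordinate $u$ is unchanged if $g$ is orthogonal, or if the vector field vanishes at $u$.

\begin{lemma}\label{Truncate}
There is an action $T$ of $\GL(V)$ on $V$ such that $T(g)=g$ for $g\in\OO(V)$, and $T(g)x=|x|\,gx/|gx|$ for all $g$ when $|x|\geq 1$.
\end{lemma}

\begin{proof}
Identify $V\smallsetminus\{0\}$ with $S(V)\times(0,\infty)$ and apply \eqref{skew} to the vector field $r\mu(2r)\partial_r$. It vanishes for $r\geq 1$ and equals $r\partial_r$ for $r\leq 1/2$. If $g$ stays in a compact set, then $|c(g,v)|\leq C$ for some constant $C$, and $T(g)x=gx$ for $|x|<e^{-C}/2$. So $T(g)0=0$ gives a smooth extension to $V$.
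\end{proof}

Suppose now that $V=W\oplus U$ is an orthogonal sum of non-zero subspaces. On the complement of $S(W)\cup S(U)$ in $S(V)$ we use the coordinates $(v,y,u)\in S(W)\times S(U)\times\R$ of the point $(e^uv+y)/|e^uv+y|$.

\begin{lemma}\label{Sphere}
There is a path $\sigma_s$ of actions of $\GL(W)$ on $S(V)$ such that
\begin{enumerate}
\item $\sigma_s(g)x=(g\oplus 1)*x$ if $s=0$, and also for all $s$ if $g\in\OO(W)$;
\item $\sigma_1(g)(v,y,u)=(g*v,y,u)$ whenever $|u|\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the above coordinates, $(g\oplus 1)*(v,y,u)=(g*v,\,y,\,u+c(g,v))$. Define $\sigma_s$ by applying \eqref{skew} to the vector field $(1-s\mu(u))\partial_u$, leaving $y$ unchanged. If $g$ stays in a compact set on which $|c|\leq C$, then $\sigma_s(g)$ agrees with $(g\oplus1)*$ for $|u|>C+2$. Hence $\sigma_s(g)$ extends by this formula across $S(W)\cup S(U)$, smoothly in all the variables. Both properties are clear from \eqref{skew}.
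\end{proof}

\section{Actions on Euclidean spaces}

\subsection{Deforming an action along an invariant function}

An action on a Euclidean space will be called \emph{confined} if it preserves the function $x\mapsto\max(|x|,1)$. The action of Lemma \ref{Truncate} is confined.

\begin{definition}
Let $F$ be a Euclidean space with a confined action $T$ of $G$, in which $K$ acts by linear isometries. A $P_j$-deformation of $T$ consists of
\begin{itemize}
\item a path $\rho_t$ of confined actions of $P_j$ on $F$, with $\rho_0=T|_{P_j}$ and $\rho_t|_{L_j}=T|_{L_j}$ for all $t$;
\item a smooth $\rho_1$-invariant function $\kappa:F\to[0,1]$ which takes the value $1$ and vanishes for $|x|\geq 5$.
\end{itemize}
\end{definition}

\begin{proposition}\label{Graft}
Let $Z$ be a $G$-manifold, $\chi:Z\to[0,1]$ a smooth invariant function which takes the value $1$, and $\pi:\{\chi>0\}\to G/P_j$ an equivariant map. Let $(\rho_t,\kappa)$ be a $P_j$-deformation of an action $T$ on $F$. Then there are an action of $G$ on $Z\times F$ and a smooth invariant function $\chi':Z\times F\to[0,1]$, which takes the value $1$, with the following properties.
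\begin{enumerate}
\item The projection to $Z$ is equivariant, the function $(z,x)\mapsto\max(|x|,1)$ is invariant, and $K$ acts by $a(z,x)=(az,T(a)x)$.
\item If $\chi'(z,x)>0$, then $\chi(z)>0$ and $|x|<5$.
\item If $j<n$ and there is a $\rho_1$-equivariant map $q:\{\kappa>0\}\to P_j/P_{j+1}$, then there is a $G$-equivariant map $\pi':\{\chi'>0\}\to G/P_{j+1}$.
\item If $\rho_1$ is free on $\{\kappa>0\}$, then $G$ acts freely on $\{\chi'>0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\rho_t=\rho_0$ for $t\leq 1/4$ and $\rho_t=\rho_1$ for $t\geq 1/2$. Let $g\in G$ and let $z\in Z$ satisfy $\chi(z)>0$. Choose $a,a'\in K$ with $\pi(z)=aP_j$ and $\pi(gz)=a'P_j$. Then $a'^{-1}ga\in P_j$, and we set
\begin{equation}\label{action}
g(z,x)=\Bigl(gz,\ T(a')\,\rho_{\chi(z)}(a'^{-1}ga)\,T(a)^{-1}x\Bigr).
\end{equation}
The elements $a$ and $a'$ are unique up to right multiplication by $L_j$, where $\rho_t$ and $T$ agree. So \eqref{action} does not depend on their choice. It is smooth because $K\to G/P_j$ has local sections. It is an action because $\chi(gz)=\chi(z)$ and each $\rho_t$ is an action. Where $0<\chi(z)<1/4$, formula \eqref{action} reduces to $g(z,x)=(gz,T(g)x)$. We use this last formula on all of $\{\chi<1/4\}\times F$, and so obtain an action on $Z\times F$.

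For $g\in K$ we may take $a'=ga$, which gives the formula in (1). The rest of (1) holds because $T$ and all the $\rho_t$ are confined.

Choose a smooth function $\theta:[0,1]\to[0,1]$ which vanishes on $[0,1/2]$ and has $\theta(1)=1$. Set
$$
\chi'(z,x)=\theta(\chi(z))\;\kappa(T(a)^{-1}x)
$$
if $\chi(z)>0$, and $\chi'(z,x)=0$ otherwise. This is well defined since $\kappa$ is $L_j$-invariant. It is smooth, it takes the value $1$, and it satisfies (2). When $\chi(z)\geq 1/2$, formula \eqref{action} says that $g$ replaces $T(a)^{-1}x$ by its image under $\rho_1(a'^{-1}ga)$. Hence $\chi'$ is invariant.

For (3), view $P_j/P_{j+1}$ as a subset of $G/P_{j+1}$ and set $\pi'(z,x)=a\cdot q(T(a)^{-1}x)$. This does not depend on $a$, since $q$ is $L_j$-equivariant, and
$$
\pi'(g(z,x))=a'\,(a'^{-1}ga)\cdot q(T(a)^{-1}x)=g\cdot\pi'(z,x).
$$

For (4), suppose that $g$ fixes a point $(z,x)$ with $\chi'(z,x)>0$. We may take $a'=a$. Then $\rho_1(a^{-1}ga)$ fixes the point $T(a)^{-1}x$ of $\{\kappa>0\}$, and so $g=1$.
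\end{proof}

\subsection{Two deformations}

The first deformation produces one more step of the flag. Let $G$ act on $\R^{n+1}$ by $g\mapsto T(g\oplus 1)$, with $T$ as in Lemma \ref{Truncate}.

\begin{lemma}\label{FlagStep}
For $0\leq j<n$, this action has a $P_j$-deformation $(\rho_t,\kappa)$ with a $\rho_1$-equivariant map $q:\{\kappa>0\}\to P_j/P_{j+1}$.
\end{lemma}

\begin{proof}
The path is a concatenation of two paths. The first is $p\mapsto T(\psi_t(p)\oplus 1)$, with $\psi_t$ as in Lemma \ref{Contract}. Write $\R^{n+1}=W\oplus U$, where $W$ is spanned by $e_{j+1},\dots,e_n$, and $U$ by $e_1,\dots,e_j,e_{n+1}$. The linear map $\psi_1(p)\oplus 1$ is $\delta(p)$ on $W$ and the identity on $U$. For $s\in[0,1]$, the second path is
$$
(p,x)\longmapsto
\begin{cases}
T(\psi_1(p)\oplus1)\,x & \text{if } |x|<2,\\[2pt]
|x|\;\sigma_{s\mu(|x|-4)}(\delta(p))\,(x/|x|) & \text{if } |x|>1,
\end{cases}
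$$
with $\sigma$ as in Lemma \ref{Sphere}. The two open sets are invariant, and the formulas agree on their intersection because $\mu(|x|-4)=0$ there. For $s=0$ we recover the end point of the first path. All these actions are confined, and $L_j$ acts in each of them by its standard linear action.

Let $(v,y,u)$ be the coordinates of $x/|x|$. Set $\kappa(x)=\nu(|x|-4)\,\nu(u)$, and $\kappa(x)=0$ where these coordinates are not defined. This function is smooth, takes the value $1$, and vanishes outside the set $\{3<|x|<5,\ |u|<1\}$. By Lemma \ref{Sphere} (2), on this set the final action preserves $|x|$, $y$ and $u$, and sends $v$ to $\delta(p)*v$. So $\kappa$ is invariant, and by \eqref{rays} we may take $q(x)=v$.
\end{proof}

The second deformation produces free orbits. Set $d=(n+2)^2-1$ and $N=2d+1$.

\begin{lemma}\label{FreeStep}
The trivial action of $G$ on $\R^N$ has a $B$-deformation $(\rho_t,\kappa)$ such that $\rho_1$ is free on $\{\kappa>0\}$.
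\end{lemma}

\begin{proof}
By Lemma \ref{Lattice} of the Appendix, $B$ acts freely on a closed parallelizable manifold $Y$ of dimension $d$. Embed $Y$ in the open unit ball of $\R^N$. The normal bundle is stably trivial and has rank $d+1>\dim Y$, so it is trivial. We may therefore identify $Y\times\R^{d+1}$ with an open subset of this ball. With $\psi_t$ as in Lemma \ref{Contract} for $j=n$, set
$$
\rho_t(b)(y,w)=\bigl(\psi_{1-t\mu(|w|)}(b)\,y,\ w\bigr)\quad\text{and}\quad\kappa(y,w)=\nu(|w|^2).
$$
The action $\rho_t$ is trivial for $|w|\geq 2$, so it extends by the identity to a confined action on $\R^N$. We extend $\kappa$ by zero. The action $\rho_0$ is trivial and $L_n=\{1\}$, so this is a $B$-deformation. For $|w|\leq 1$ we have $\rho_1(b)(y,w)=(by,w)$, which is a free action.
\end{proof}

We can now prove the main result of this section. Set
$$
Z=(\R^{n+1})^n\times\R^N,\qquad \dim Z=n(n+1)+2(n+2)^2-1=3n^2+9n+7,
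$$
and write the points of $Z$ as $z=(x_1,\dots,x_{n+1})$, with $x_{n+1}\in\R^N$.

\begin{theorem}\label{Euclid}
There are an action of $G$ on $Z$, in which $K$ acts linearly, and a smooth invariant function $\chi:Z\to[0,1]$, which takes the value $1$, such that
\begin{enumerate}
\item each function $\max(|x_i|,1)$ is invariant;
\item if $\chi(z)>0$, then $|x_i|<5$ for all $i$;
\item $G$ acts freely on $\{\chi>0\}$, and this set maps equivariantly to $G/B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with a point, the function $1$, and the constant map to $G/P_0$. Apply Proposition \ref{Graft} with the deformations of Lemma \ref{FlagStep}, for $j=0,\dots,n-1$ in turn. This gives an action on $(\R^{n+1})^n$ and an invariant function whose positivity set maps equivariantly to $G/P_n=G/B$. Apply Proposition \ref{Graft} once more, with the deformation of Lemma \ref{FreeStep}. Items (1) and (2), and the linearity of the action of $K$, follow at each step from items (1) and (2) of that proposition. Item (3) follows from its items (4) and (2) at the last step.
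\end{proof}

\section{The closed free $G$-manifolds}

\subsection{An invariant function on a product}

We first normalize two invariant functions on $Z$. Choose a smooth function $\eta_0:[0,\infty)\to[0,1]$ which equals $1$ on $[0,6]$, has negative derivative on $(6,7)$, and vanishes on $[7,\infty)$. Set
$$
\eta(z)=\prod_{i=1}^{n+1}\eta_0(|x_i|).
$$
By Theorem \ref{Euclid} (1), $\eta$ is invariant. It has compact support, the set $\Omega=\{\eta>0\}$ is a product of open balls, and $d\eta\neq 0$ wherever $0<\eta<1$.

Since $\chi$ has compact support, its set of critical values is closed, and by Sard's theorem it misses some interval $[\alpha,\beta]\subset(0,1)$ with $\alpha<\beta$. Let $\lambda:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\alpha]$ and to $1$ on $[\beta,\infty)$, with $\lambda'>0$ on $(\alpha,\beta)$. Then $h=\lambda\circ\chi$ is invariant, takes the value $1$, and satisfies $dh\neq0$ wherever $0<h<1$. The open set $A=\{h>0\}$ is non-empty, it is contained in $\Omega$, and $G$ acts freely on it. By Theorem \ref{Euclid} (2), $h$ vanishes near every point at which $\eta<1$.

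For $l\geq 1$, let $G$ act diagonally on $Z^l$, and consider the invariant, compactly supported function
$$
\Phi(z_1,\dots,z_l)=\Bigl(\sum_{i=1}^l h(z_i)\Bigr)\prod_{i=1}^l\eta(z_i).
$$

\begin{lemma}\label{Regular}
The function $\Phi$ has no critical value in $(0,1)$.
\end{lemma}

\begin{proof}
Consider a point with $0<\Phi<1$. All the $\eta(z_i)$ are positive there, and so is $\sum h(z_i)$. Suppose that $\eta(z_i)<1$ for some $i$. Then $h$ vanishes near $z_i$, so the partial differential of $\Phi$ in $z_i$ is a positive multiple of $d\eta(z_i)\neq 0$.

Otherwise $\eta$ attains its maximum $1$ at every $z_i$, so that $d\eta(z_i)=0$ and $\Phi=\sum h(z_i)$ at our point. Hence $0<h(z_i)<1$ for some $i$, and the partial differential of $\Phi$ in $z_i$ is $dh(z_i)\neq0$.
\end{proof}

We shall use the following property of the join \cite{Milnor}: the join of a non-empty space with an $m$-connected space is $(m+1)$-connected. Here $(-1)$-connected means non-empty.

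\begin{lemma}\label{Join}
The open set $\{\Phi>1/2\}$ is $(l-2)$-connected.
\end{lemma}

\begin{proof}
By Lemma \ref{Regular}, $\Phi$ is a proper submersion over $(0,1)$, hence a trivial fibration there. So $\{\Phi>1/2\}$ is homotopy equivalent to
$$
J_l:=\{\Phi>0\}=\{(z_1,\dots,z_l)\in\Omega^l:\ z_i\in A\text{ for some }i\}.
$$
We have $J_1=A$. For $l\geq 2$, the space $J_l$ is the union of the open sets $A\times\Omega^{l-1}$ and $\Omega\times J_{l-1}$, whose intersection is $A\times J_{l-1}$. Since $\Omega$ is contractible, $J_l$ is homotopy equivalent to the double mapping cylinder of the projections $A\leftarrow A\times J_{l-1}\to J_{l-1}$. This is the join $A*J_{l-1}$, and the lemma follows by induction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Main}
For all $n\geq 1$ and $k\geq 1$, the group $\GL_n(\R)$ acts smoothly and freely on a closed $k$-connected manifold $E$. One can take for $E$ a hypersurface in a Euclidean space of dimension $(k+2)(3n^2+9n+8)$, on which $\OO(n)$ acts linearly.
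\end{theorem}

\begin{proof}
Take $l=k+2$, let $G$ act trivially on $\R^l$, and set
$$
E=\bigl\{(\mathbf z,\zeta)\in Z^l\times\R^l:\ \Phi(\mathbf z)-|\zeta|^2=1/2\bigr\}.
$$
The ambient space has dimension $l(\dim Z+1)$, as claimed. The set $E$ is invariant. It is compact because $\Phi$ has compact support, and non-empty because $\Phi$ takes the value $l$. The differential of $\Phi-|\zeta|^2$ is non-zero at the points of $E$ with $\zeta\neq 0$, and by Lemma \ref{Regular} also at those with $\zeta=0$. So $E$ is a closed smooth hypersurface.

At every point of $E$ we have $\Phi>0$, so some coordinate $z_i$ lies in $A$. An element of $G$ which fixes the point fixes $z_i$, and is therefore trivial. Thus the action is free.

The subset $\Sigma=\Phi^{-1}(1/2)\times\{0\}$ is a closed submanifold of $E$ of codimension $l$. The map $(\mathbf z,\zeta)\mapsto(\mathbf z,\zeta/|\zeta|)$ is a diffeomorphism
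$$
E\smallsetminus\Sigma\ \simeq\ \{\Phi>1/2\}\times S^{l-1}.
$$
By Lemma \ref{Join}, this space is $k$-connected. For $0\leq i\leq k$ we have $i<l$, so by transversality every map $S^i\to E$ can be deformed into $E\smallsetminus\Sigma$, where it is null-homotopic. Hence $E$ is $k$-connected.
\end{proof}

\begin{corollary}\label{Groups}
Let $k\geq 1$.
\begin{enumerate}
\item Every Lie group with a faithful finite dimensional representation acts smoothly and freely on a closed $k$-connected manifold.
\item Every subgroup of $\GL_n(\C)$, and in particular every finitely generated linear group in characteristic zero, acts freely by diffeomorphisms on a closed $k$-connected manifold.
\item Every simply connected Lie group acts smoothly and locally freely on a closed $k$-connected manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), restrict the action of Theorem \ref{Main}, using $\GL_n(\C)\subset\GL_{2n}(\R)$ and the fact that a finitely generated field of characteristic zero embeds in $\C$. For (3), Ado's theorem gives a homomorphism to some $\GL_n(\R)$ with discrete kernel.
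\end{proof}

\begin{remark}
If $V$ is any closed manifold with the trivial action, then $G$ acts freely on $V\times E$, which has the same homotopy groups as $V$ in degrees $\leq k$. In particular every finitely presented group occurs as the fundamental group of a closed free $G$-manifold.
\end{remark}

\begin{remark}
By Poincar\'e duality, a closed $k$-connected manifold of positive dimension at most $2k+1$ is a homology sphere. For $n\geq 2$ the group $G$ contains $\Z/2\times\Z/2$, which by Smith theory cannot act freely on a homology sphere. So any manifold as in Theorem \ref{Main} has dimension at least $2k+2$.
\end{remark}

\section{Foliations by symmetric spaces}

In this section, foliations carry a leafwise Riemannian metric which is smooth on the ambient manifold.

\begin{theorem}\label{Foliations}
Let $X=H/K_H$ be a symmetric space of non-compact type, with $H$ the identity component of its isometry group, and let $k\geq 1$.
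\begin{enumerate}
\item There is a closed $k$-connected manifold with a smooth foliation all of whose leaves are isometric to $X$.
\item There is a closed manifold $M$ with a smooth foliation $\maF$ all of whose leaves are isometric to $X$, such that $T\maF$ is associated with a principal $K_H$-bundle whose characteristic map $H^i(BK_H;\Z)\to H^i(M;\Z)$ is an isomorphism for $i\leq k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $H$ has trivial center, so its adjoint representation is faithful. By Corollary \ref{Groups}, it acts freely on a closed $k$-connected manifold $E$. Denote by $o$ the base point of $X$.

(1) Let $H=K_HS$ be an Iwasawa decomposition, so that the solvable group $S$ acts simply transitively on $X$. The orbits of $S$ foliate $E$. For $e\in E$, the map $s\cdot o\mapsto s^{-1}e$ is a diffeomorphism from $X$ onto the leaf through $e$. Replacing $e$ by $s_0e$ composes this map with the isometry $s_0^{-1}$ of $X$. So each leaf inherits a well defined metric for which it is isometric to $X$. In the trivialization of the tangent bundle of the foliation by the Lie algebra of $S$, this metric is constant, hence smooth.

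(2) The compact group $K_H$ acts freely on $E$, so $M=E/K_H$ is a closed manifold and $E\to M$ is a principal bundle. The $H$-orbits project to the leaves of a foliation $\maF$, with $T\maF=E\times_{K_H}T_oX$. The invariant inner product on $T_oX$ gives a smooth leafwise metric. Since the action of $H$ is free, the map $g\cdot o\mapsto K_H\,g^{-1}e$ is an isometry from $X$ onto a leaf. The classifying map $M\to BK_H$ has homotopy fiber $E$, which is $k$-connected. It therefore induces an isomorphism in cohomology in degrees $\leq k$.
\end{proof}

Taking $K_H=\SO(m)$ and $k$ large, we obtain the following.

\begin{corollary}
Let $m\geq 2$. Every non-zero class in $H^*(B\SO(m);\Z)$ is non-zero on the tangent bundle of some oriented foliation of a closed manifold all of whose leaves are isometric to real hyperbolic $m$-space.
\end{corollary}

We end by checking that our examples lie outside the scope of the theorems which assume an invariant measure.

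\begin{proposition}\label{NoMeasure}
Let $E$ be the manifold constructed in the proof of Theorem \ref{Main}, and let $H\subset G$ be a connected non-compact simple Lie subgroup. Then $H$ preserves no probability measure on $E$.
\end{proposition}

\begin{proof}
The manifold $E$ is covered by the $l$ invariant open sets $\{z_i\in A\}$, and by Theorem \ref{Euclid} (3) each of them maps equivariantly to $G/B$. An invariant probability measure would give positive mass to one of these sets, and would so produce an $H$-invariant probability measure on the manifold of full flags of $\R^n$. This manifold embeds equivariantly in the product of the projective spaces of the $\Lambda^j\R^n$. By Furstenberg's lemma \cite{Furstenberg}, a probability measure on a projective space which is invariant under such a group $H$ is carried by the fixed points of $H$. So $H$ would fix a full flag and be solvable, a contradiction.
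\end{proof}

\appendix

\section{A free action on a compact homogeneous space}

We recall the standard construction used in Lemma \ref{FreeStep}. It relies on two classical facts, for which see \cite{PR}.
\begin{itemize}
\item For every $m\geq 2$ there is a central division algebra $\Delta$ of degree $m$ over $\Q$ with $\Delta\otimes\R\simeq M_m(\R)$. One takes the algebra with local invariants $1/m$ at $2$, $-1/m$ at $3$, and $0$ at all other places.
\item The group $\Lambda$ of elements of reduced norm $1$ in an order of $\Delta$ is a cocompact lattice in $\SL_m(\R)$.
\end{itemize}

\begin{lemma}\label{Lattice}
The group $\GL_n(\R)$ acts freely on a closed parallelizable manifold of dimension $(n+2)^2-1$.
\end{lemma}

\begin{proof}
Take $m=n+2$ and $Y=\SL_m(\R)/\Lambda$. The right invariant vector fields on $\SL_m(\R)$ descend to a parallelization of $Y$. Let $g\in\GL_n(\R)$ act by left multiplication by
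$$
\iota(g)=\diag(g,\ (\det g)^{-1},\ 1).
$$
If $g$ has a fixed point, then $\iota(g)$ is conjugate to some $\gamma\in\Lambda$. Thus $1$ is an eigenvalue of $\gamma$, and $\gamma-1$ is not invertible in $M_m(\R)$. Every non-zero element of $\Delta$ is invertible, so $\gamma=1$ and $g=1$.
\end{proof}

\end{document}
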